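\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bfa}{\mathbf a}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\title[Fast and slow ancient flows]{Fast and slow ancient mean curvature flows from minimal hypersurfaces with finite total curvature}
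\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Let $\Si\subset\R^{n+1}$ be an embedded minimal hypersurface with finite total curvature and Morse index $I\ge1$. We study the ancient mean curvature flows that converge uniformly to $\Si$, without assuming any rate. Each of them either lies in an exponentially converging $I$-parameter family or converges no faster than $1/|t|$. A local minimax property of $\Si$ rules out the second case. This property holds for all nondegenerate $\Si$, including the catenoids and the Costa--Hoffman--Meeks surfaces, and for $n\geq4$ it is also necessary. For every $n\ge3$ we construct a $\Si$ with a flow that converges exactly at the rate $1/|t|$.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{mean curvature flow} moves a hypersurface $M_t\subset\R^{n+1}$ with normal velocity
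\begin{equation}
(\partial_t x)^\perp=-H\nu ,
\end{equation}
where $\nu$ is a unit normal and $H=\operatorname{div}\nu$. A solution defined for all sufficiently negative times is called \textit{ancient}.

Unstable minimal hypersurfaces are a source of ancient flows. For a closed minimal submanifold of index $I$, Choi--Mantoulidis \cite{ChM} found an $I$-parameter family of them, and showed that it contains every nearby ancient flow whose distance to the limit is integrable in time. In $\R^{n+1}$, Mramor--Payne \cite{MP} constructed mean convex examples. For $\Si$ with finite total curvature $\int_\Si|A|^n$, an $I$-parameter family was obtained by Han \cite{H} and by Choi--Huang--Lee \cite{CHL}. The main theorem of \cite{CHL} adds that these flows converge exponentially in space and time, and that they have finite total curvature and finite mass drop $\int_{-\infty}^t\int_{M_s}H^2$. Recently, Huang \cite{Hu} proved a conditional converse when the ends of $\Si$ are uniformly separated: a proper embedded flow converging locally smoothly to $\Si$ with multiplicity one belongs to the family, provided that
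\begin{equation}\label{eq:huang}
\int_{-\infty}^0\int_{M_t}\operatorname{dist}(x,\Si)\,dvol_{M_t}\,dt<\infty .
\end{equation}

\bigskip

In this paper we ask whether the $I$-parameter family is the complete list when no rate of convergence is assumed. Throughout, $\Si\subset\R^{n+1}$ $(n\ge2)$ is a connected, complete, two-sided, unstable, embedded minimal hypersurface with finite total curvature. We write $\cL=\Delta+|A|^2$. The negative eigenvalues of $-\cL$ are $\lambda_1<\lambda_2\le\dots\le\lambda_I=:-\mu$, with $L^2$-orthonormal eigenfunctions $\phi_i$. We say that an ancient flow \textit{emanates from $\Si$} if, for very negative $t$, it is the normal graph over $\Si$ of a smooth profile $u(\cdot,t)$ with
\[
\|u(\cdot,t)\|_{C^1(\Si)}\to0\qquad\text{as }t\to-\infty .
\]
Flows that agree for all very negative times are identified. Our first theorem recovers the existence theorem of \cite{CHL} and shows that every other emanating flow converges slowly.

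\begin{theorem}\label{thm:dichotomy}
There is a smooth family of flows $\{M^{\bfa}_t\}_{t\le0}$, $\bfa\in B_\e(0)\subset\R^I$, emanating from $\Si$, whose profiles satisfy $\int_\Si u^{\bfa}(\cdot,0)\phi_i=a_i$ and
\begin{equation}\label{eq:fast}
|\D^k\partial_t^ju^{\bfa}|(x,t)\le C_{jk}\,e^{\mu t-\sqrt\mu\,|x|}\qquad (j,k\ge0).
\end{equation}
Every flow $M_t$ emanating from $\Si$ has finite total curvature and finite mass drop for very negative $t$, and exactly one of the following holds.
\begin{enumerate}
\item The flow is \emph{fast}: there are $\bfa$ and $T$ with $M_{T+t}=M_t^{\bfa}$ for all $t\le0$.
\item The flow is \emph{slow}: for a constant $c>0$ and a compact set $\Si_*\subset\Si$ that depend only on $\Si$,
\begin{equation}\label{eq:slow}
\liminf_{t\to-\infty}\,|t|\sup_{s\le t}\|u(s)\|_{\infty}\ge c,\qquad\quad \int_{-\infty}^t\int_{\Si_*}|u|=\infty .
\end{equation}
Moreover, $u(t_j)/\|u(t_j)\|_\infty$ converges locally smoothly to a sign-changing Jacobi field along some sequence $t_j\to-\infty$.
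\end{enumerate}
\end{theorem}

In particular, an emanating flow is fast if it lies on one side of $\Si$, or if \eqref{eq:huang} holds merely over a fixed compact set.

To decide whether slow flows occur, let $\cA(u)$ be the area of the graph of $u$ minus the area of $\Si$, defined as the integral of the difference of the area elements. For a small fixed $\rho_0>0$ put
\[
\cA^*(u)=\max_{b\in\R^I,\ |b|\le\rho_0}\cA(u+b\cdot\phi),\qquad b\cdot\phi=\sum_ib_i\phi_i .
\]

\begin{definition}
The hypersurface $\Si$ is \emph{minimax} if $\cA^*(u)\ge0$ for all $u\in C_c^\infty(\Si)$ with sufficiently small $C^1$ norm. It is \emph{nondegenerate} if every Jacobi field that is bounded (for $n=2$), or tends to zero at infinity (for $n\ge3$), is the normal part of a Killing field.
\end{definition}

\begin{theorem}\label{thm:classification}
If $\Si$ is minimax, then every flow emanating from $\Si$ is a time translate of some $M^{\bfa}_t$. Every nondegenerate $\Si$ is minimax. Conversely, if $n\ge4$ and $\Si$ is not minimax, then a slow flow emanates from $\Si$.
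\end{theorem}

\begin{corollary}\label{cor:examples}
Up to time translation, exactly two nonstatic flows emanate from the catenoid in $\R^{n+1}$, $n\ge2$. The flows emanating from the Costa--Hoffman--Meeks surface of genus $g$ are exactly the time translates of the $(2g+3)$-parameter family $M_t^{\bfa}$.
\end{corollary}

For general $\Si$ the classification is false, and the rate in \eqref{eq:slow} is sharp.

\begin{theorem}\label{thm:example}
For every $n\ge3$ there are a hypersurface $\Si$ as above, with five ends asymptotic to distinct parallel hyperplanes, and a slow flow emanating from it with $\|u(t)\|_\infty\le C/|t|$.
\end{theorem}

Thus \eqref{eq:huang} cannot be dropped in general, nor replaced by finite total curvature and finite mass drop. We do not decide whether an example as in Theorem \ref{thm:example} exists in $\R^3$, or whether the minimax condition is necessary when $n=2,3$.

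The graphical hypothesis can be relaxed when the ends are uniformly separated, which is automatic for $n=2$. In that case the proof of \cite[Proposition 3.7]{Hu} shows that a proper embedded flow emanates from $\Si$ once it converges locally smoothly with multiplicity one and $\sup_{M_t}\operatorname{dist}(\cdot,\Si)\to0$. Our proofs do not use this fact.

\bigskip

On closed manifolds, the link between Jacobi fields and rates of convergence goes back to Allard--Almgren \cite{AA}, Simon \cite{Si} and Adams--Simon \cite{AS}; see \cite{CH,Sharp} for recent work. Here the essential spectrum of $-\cL$ is $[0,\infty)$, so there is no spectral gap. We get around this by observing that an emanating flow has less area than $\Si$. Hence only a lower bound for $\cA$ is needed, and the nonnegative spectrum enters this bound with the good sign.

The dichotomy is of Merle--Zaag type \cite{MZ}, as in \cite{ChM,Hu}, but we apply it to the speed $u_t$, which turns out to be square integrable automatically. Producing ancient solutions from a {\L}ojasiewicz inequality is an idea used by Haslhofer--M\"uller \cite{HM}, and such inequalities on asymptotically Euclidean ends were proved for Ricci-flat metrics by Deruelle--Ozuch \cite{DO}. For the rate $1/|t|$ we adapt Levine's concavity argument \cite{Le}. The examples are built from balanced configurations of necks, following Traizet \cite{Tr}; see \cite{KP,Co} for higher dimensional constructions.

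Section \ref{sec:prel} collects facts about $\Si$ and graphs over it, and Section \ref{sec:minimax} verifies the minimax condition for nondegenerate $\Si$. In Section \ref{sec:asymp} we prove Theorem \ref{thm:dichotomy}, the first part of Theorem \ref{thm:classification}, and Corollary \ref{cor:examples}. Slow flows are constructed in Section \ref{sec:slow}, which completes Theorem \ref{thm:classification}. Section \ref{sec:example} proves Theorem \ref{thm:example}.

\section{Preliminaries}\label{sec:prel}

\subsection{Ends and eigenfunctions}
By \cite{S,T} and embeddedness, after a rotation $\Si$ consists, outside a compact set, of finitely many graphs over $\{|y|>R_0\}\subset\R^n\times\{0\}$. Their height functions are
\begin{equation}\label{eq:ends}
b+O(|y|^{2-n})\quad(n\ge3),\qquad\quad a\log|y|+b+O(|y|^{-1})\quad(n=2),
\end{equation}
and these expansions may be differentiated. Put $r=(1+|x|^2)^{1/2}$. Then $|\D^kA|\le C_kr^{-n-k}$, and the metric on an end is $\delta_{ij}+O(|y|^{2-2n})$. The negative $L^2$ spectrum of $-\cL$ consists of $\lambda_1,\dots,\lambda_I$, we may take $\phi_1>0$, and all $\phi_i$ decay exponentially together with their derivatives \cite{F,Li,CHL}.

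On an end, $\cL$ is an operator of the form
\begin{equation}\label{eq:flat}
\mathcal P=\Delta_y+O(|y|^{-2})D^2+O(|y|^{-3})D+O(|y|^{-4}).
\end{equation}
For any such $\mathcal P$ and large $|y|$, the positive functions
\begin{equation}\label{eq:barriers}
\Xi_0=\begin{cases}1-|y|^{-1},&n=2,\\ 1+|y|^{-1/2},&n\ge3,\end{cases}\qquad
\Xi_1=|y|^{2-n}-|y|^{1-n},\qquad \Xi_2=e^{\mu t-\sqrt\mu|y|}
\end{equation}
satisfy $(\partial_t-\mathcal P)\Xi_i>0$. This follows from $\Delta_y|y|^a=a(a+n-2)|y|^{a-2}$ and $(\partial_t-\Delta_y)\Xi_2=(n-1)\sqrt\mu\,|y|^{-1}\Xi_2$.

\subsection{Notation}
Integrals and the norms $\|\cdot\|_p$ are taken over $\Si$ unless stated otherwise. We set $Pu=(\int u\phi_i)_{i}\in\R^I$ and
\[
Q(u,v)=\int\D u\cdot\D v-|A|^2uv,\qquad Q(u)=Q(u,u),\qquad \|u\|_\cE^2=\int|\D u|^2+r^{-4}u^2 .
\]
Let $\cE$ be the completion of $C_c^\infty(\Si)$ in this norm, and let $H^\infty=\bigcap_kH^k(\Si)$. The cutoff $\eta_R$ equals $1$ for $r\le R$ and $0$ for $r\ge2R$, and satisfies $|\D^k\eta_R|\le C_kR^{-k}$.

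Let $\cB$ be the Banach space of $C^1$ functions with $\|r^{n/2-1}u\|_\infty+\|\D u\|_\infty+\|\D u\|_2<\infty$. For $u\in\cB$ the functions $\eta_Ru$ are bounded in $\cE$. Taking convex combinations and mollifying, we see that $u$ is the $\cE$-limit of functions in $C_c^\infty$ with $C^1$ norm at most $C\|u\|_{C^1}$. In particular $\cB\subset\cE$.

Finally, $C^{k,\alpha}_{-\beta}$ is the scale-invariant weighted H\"older space of functions of order $r^{-\beta}$. On an asymptotically Euclidean manifold, $\Delta:C^{k+2,\alpha}_{-\beta}\to C^{k,\alpha}_{-\beta-2}$ is an isomorphism for $0<\beta<n-2$; see \cite[Section 9]{LP}. Hence $\cL$ is Fredholm of index zero between these spaces.

\subsection{Graphs over $\Si$}
Let $\|u\|_{C^1}$ be small, and regard $A$ as the endomorphism $d\nu$. The graph $\{x+u\nu\}$ has area element $1+F(uA,\D u)$, where
\[
F(B,p)=\det(1+B)\,V-1,\qquad V=\big(1+|(1+B)^{-1}p|^2\big)^{1/2}.
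\]
For small $(B,p)$ with $\tr B=0$,
\begin{equation}\label{eq:F}
F=\tfrac12(|p|^2-|B|^2)+\big(\tfrac13\tr B^3-\inn{Bp}{p}\big)+O(|B|^4+|p|^4)\ \ge\ \tfrac14|p|^2-|B|^2 .
\end{equation}
Thus $\cA(u)=\int F(uA,\D u)$ is defined for $u\in\cE$ with small $C^1$ norm, and $\cA(u)\ge-\int|A|^2u^2\ge-C\|u\|_\infty^2$. Its cubic part is
\[
\cT(u)=\int\tfrac13u^3\tr A^3-u\,A(\D u,\D u).
\]
We have $\cA(0)=0$ and $D\cA(0)=0$. Since $|A|\le Cr^{-2}$, we also have
\begin{equation}\label{eq:taylor}
\begin{aligned}
|D^2\cA(u)[v,w]-Q(v,w)|&\le C\|u\|_{C^1}\|v\|_\cE\|w\|_\cE,\\
|D^3\cA(u)[v,w,\psi]|&\le C\|\psi\|_{C^1}\|v\|_\cE\|w\|_\cE .
\end{aligned}
\end{equation}

The $L^2$ gradient of $\cA$ is $\cN(u)=\det(1+uA)\hat H$, where a hat marks a quantity of the graph. The flow equation $u_t=-V\hat H$ is therefore
\begin{equation}\label{eq:flow}
\omega\,u_t=-\cN(u),\qquad \omega=V^{-1}\det(1+uA)=1+O(\|u\|_{C^1}),
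\end{equation}
and $\int\omega u_t^2=\int_{M_t}H^2$. Expanding $\hat H$ gives
\begin{equation}\label{eq:E}
u_t=\cL u+E(u),\qquad E(u)=E_0*\D^2u+E_1*A+E_2*u\D A .
\end{equation}
Here the $E_i$ are universal analytic functions of $(uA,\D u)$ with $E_0=O(|uA|+|\D u|^2)$, $E_1=O(|uA|^2+|\D u|^2)$ and $E_2=O(|\D u|)$.

By \eqref{eq:taylor}, if $\rho_0$ and $\|u\|_{C^1}$ are small, then $b\mapsto\cA(u+b\cdot\phi)$ has Hessian at most $-\mu/2$ on $\{|b|\le\rho_0\}$. Its gradient at $b=0$ is $O(\|u\|_{C^1})$, so the minimax condition does not depend on the small number $\rho_0$. If $u$ is bounded in $C^2$, this gradient equals $P\cN(u)$, and
\begin{equation}\label{eq:concave}
\cA(u+b\cdot\phi)\le\cA(u)+b\cdot P\cN(u)-\tfrac\mu4|b|^2,\qquad \cA^*(u)\le\cA(u)+\mu^{-1}|P\cN(u)|^2 .
\end{equation}
By approximation, if $\Si$ is minimax, then $\cA^*(u)\ge0$ for all $u\in\cB$ with small $C^1$ norm.

\section{Jacobi fields and the minimax condition}\label{sec:minimax}

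Hardy's inequality on the ends gives $\int r^{-3}u^2\le C\|u\|_\cE^2$ for every $n\ge2$. Hence $Q$ differs from the inner product of $\cE$ by a compact form, and
\[
\cK=\{J\in\cE:\cL J=0\}
\]
has finite dimension $d$. If $n\ge3$, then each $J\in\cK$ lies in $L^{2n/(n-2)}$ and so tends to zero. Comparison with $C\Xi_1+\delta\Xi_0$, $\delta\downarrow0$, gives $J=O(r^{2-n})$. If $n=2$, then $\cE$ is the space $H^1$ of the conformal compactification, to which $|A|^2dvol$ extends smoothly. So each $J\in\cK$ is bounded.

Since $Q(u,\phi_i)=\lambda_i\int u\phi_i$, we have $\cK\subset\ker P$. Moreover $Q\ge0$ on $\ker P$, with equality exactly on $\cK$. Choose a basis $J_1,\dots,J_d$ of $\cK$ and functions $\zeta_i\in C_c^\infty$ with $\int\zeta_iJ_j=\delta_{ij}$ and $P\zeta_i=0$. Put $Zu=(\int u\zeta_i)_i\in\R^d$. Then $Q$ is positive definite on $\ker P\cap\ker Z$, and hence coercive there by compactness. As $Z\phi_i=0$, we obtain
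\begin{equation}\label{eq:coercive}
Q(w)\ge c\|w\|_\cE^2-C|Pw|^2\qquad\text{for }w\in\ker Z .
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $\Psi$ be a continuous map from a neighborhood of $0\in\R^d$ to $\cB$ such that $\Psi(0)=0$, $Z\Psi(z)=z$, and $D\cA(\Psi(z))$ vanishes on $\ker Z$. If $\cA\circ\Psi\ge0$ near $0$, then $\Si$ is minimax.
\end{lemma}

\begin{proof}
Given $u\in C_c^\infty$, put $z=Zu$, $b=P(\Psi(z)-u)$ and $w=u+b\cdot\phi-\Psi(z)$. Then $Zw=0$ and $Pw=0$. Also $|z|+|b|+\|w\|_{C^1}\to0$ as $\|u\|_{C^1}\to0$. By \eqref{eq:taylor} and \eqref{eq:coercive},
\[
\cA^*(u)\ge\cA(\Psi(z)+w)\ge\cA(\Psi(z))+\tfrac12Q(w)-o(1)\|w\|_\cE^2\ge0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nondeg}
If $\Si$ is nondegenerate, then it is minimax.
\end{proposition}

\begin{proof}
Let $G$ be the group of rigid motions of the factor $\R^n$, enlarged by the vertical translations if $n=2$. By \eqref{eq:ends}, a Killing field whose normal part lies in $\cK$ belongs to the Lie algebra of $G$. Also by \eqref{eq:ends}, for $g\in G$ near the identity, $g\Si$ is the graph of a function in $\cB$ that depends in a $C^1$ manner on $g$. We restrict to a $d$-dimensional slice of $G$ whose tangent space is mapped onto $\cK$, and reparametrize. This gives a $C^1$ family $\Psi(z)\in\cB$ of minimal graphs with $Z\Psi(z)=z$. Then $D\cA(\Psi(z))=0$ on $\cE$, so $\cA\circ\Psi\equiv0$ and Lemma \ref{lem:criterion} applies.
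\end{proof}

The same proof works whenever $\cK$ is the tangent space of a $C^1$ family of minimal graphs in $\cB$. We also recall the following well-known fact.

\begin{lemma}\label{lem:catenoid}
The catenoid is nondegenerate. For $n\ge3$, its space $\cK$ comes from the horizontal translations.
\end{lemma}

\begin{proof}
For $n=2$, the Gauss map identifies the bounded Jacobi fields with the first spherical harmonics. Let $n\ge3$. A Jacobi field that tends to zero is $O(r^{2-n})$, so it lies in $\cK$. Decompose it into spherical harmonics on $S^{n-1}$.

In degree $0$ the solutions are spanned by $\nu_{n+1}$ and $\inn x\nu$. These are odd and even in $x_{n+1}$ and have nonzero limits, so no nontrivial combination decays on both ends. In degree $1$ the solutions come from horizontal translations and from tilts, and the latter grow linearly. The radial factor of the translations is positive, so $Q\ge0$ in degree $1$. Hence $Q>0$ in all higher degrees.
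\end{proof}

\section{Space-time asymptotics and classification of ancient solutions}\label{sec:asymp}

\subsection{The $I$-parameter family}\label{sec:family}
Fix an even integer $k>n+2$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of functions $u$ and $f$ on $\Si\times\R_-$ with
\[
e^{-\mu t/2}u\in L^2(\R_-;H^{k+2})\cap H^1(\R_-;H^k),\qquad e^{-\mu t/2}f\in L^2(\R_-;H^k).
\]
The map $u\mapsto(u_t-\cL u,\,Pu(0))$ is an isomorphism $\mathcal X\to\mathcal Y\times\R^I$. Indeed, the weight replaces $-\cL$ by $\mu/2-\cL$. On $\ker P$ this self-adjoint operator is at least $\mu/2$, and its $j$-th power has domain $H^{2j}\cap\ker P$. By the spectral theorem, Duhamel's formula from $t=-\infty$ gives the unique solution there. On the span of the $\phi_i$ the operator is negative, and we solve backward from $t=0$.

The space $H^k$ is an algebra, and $\sup_te^{-\mu t/2}\|u(t)\|_{H^{k+1}}\le C\|u\|_{\mathcal X}$. By \eqref{eq:E}, $E$ is thus a smooth map from a ball in $\mathcal X$ to $\mathcal Y$ that vanishes to second order at $0$. The inverse function theorem gives $\e>0$ and a ball $\mathcal U\subset\mathcal X$ about $0$ such that, for $|\bfa|<\e$, exactly one solution $u^{\bfa}\in\mathcal U$ has $Pu^{\bfa}(0)=\bfa$. It depends smoothly on $\bfa$, is smooth by parabolic regularity, and tends to $0$ exponentially in $C^3$ as $t\to-\infty$. Its graph is $M^{\bfa}_t$.

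\subsection{Spatial decay and mass drop}
In this subsection $u$ solves \eqref{eq:flow} for $t\le0$, with $\|u(t)\|_{C^1}\to0$ as $t\to-\infty$ and $\|u(t)\|_{C^1}\le\delta_1$. The small constant $\delta_1$ depends only on $\Si$.

\begin{lemma}\label{lem:decay}
There is a smooth compact domain $\Si_*$, depending only on $\Si$, such that $m(t):=\sup_{\Si_*\times(-\infty,t]}|u|$ satisfies
\begin{equation}\label{eq:decay}
|\D^k\partial_t^ju|(x,t)\le C_{jk}\,m(t)\,r^{2-n-k-2j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c>0$ be small and $c\le\varrho\le c\,r(x)$. After dilation by $1/\varrho$, the intrinsic ball $B_\varrho(x)$ has uniformly bounded geometry, and the flow over it is a graph of bounded slope over $T_x\Si$. The interior estimates of Ecker--Huisken \cite{EH} bound all its derivatives. We may then read \eqref{eq:E} as a homogeneous linear equation for $u$, and the Schauder estimates give
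\begin{equation}\label{eq:interior}
\varrho^{k+2j}|\D^k\partial_t^ju|(x,t)\le C_{jk}\sup_{B_\varrho(x)\times(t-\varrho^2,t]}|u| .
\end{equation}
In particular $|\D u|\le C/r$. By \eqref{eq:E}, on each end $u$ solves $u_t=\mathcal Pu$ with $\mathcal P$ as in \eqref{eq:flat}, and the constants depend only on $\Si$. Choose $R_1$ so that the functions \eqref{eq:barriers} are supersolutions for $|y|\ge R_1$, and let $\Si_*$ be $\Si$ with the ends $\{|y|>R_1\}$ removed. For $s<t$, the maximum principle for bounded solutions gives
\[
|u|\le Cm(t)\,\Xi_1+C\|u(s)\|_\infty\,\Xi_0\qquad\text{on }\{|y|\ge R_1\}\times[s,t].
\]
Let $s\to-\infty$ and apply \eqref{eq:interior} again.
\end{proof}

It follows that $|\hat A|\le Cr^{-n}$, so $M_t$ has finite total curvature. Also, $M_t$ is embedded for very negative $t$, because two ends of $\Si$ are at least $c|y|^{2-n}$ apart. For $n\ge3$ this follows by comparing their difference with the subsolution $|y|^{2-n}+|y|^{1-n}$. For $n=2$ it is the maximum principle at infinity \cite{LR}.

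\begin{lemma}\label{lem:mass}
We have $u(t)\in\cB$ and $\|u(t)\|_\cE\le Cm(t)$, and the mass drop is
\[
\cD(t):=\int_{-\infty}^t\int_{M_s}H^2=-\cA(u(t))<\infty .
\]
\end{lemma}

\begin{proof}
Put $\cA_R(t)=\int\eta_RF(uA,\D u)$. By \eqref{eq:flow} and \eqref{eq:decay},
\begin{equation}\label{eq:localenergy}
\cA_R'=-\int\eta_R\,\omega u_t^2-\int u_t\,F_p\cdot\D\eta_R=-\int\eta_R\,\omega u_t^2+O(m^2R^{-n}).
\end{equation}
For $n\ge3$, \eqref{eq:decay} gives $\|\D u\|_2\le Cm$. For $n=2$ we have $u_t-\Delta u=O(mr^{-4})$, so
\[
\frac d{dt}\int\eta_Ru^2=-2\int\eta_R|\D u|^2+O(m^2),\qquad \int\eta_Ru^2\le Cm^2R^2 .
\]
Hence $\int\eta_R|\D u(s)|^2\le Cm(t)^2$ for some $s\in[t-R^2,t]$. Integrating \eqref{eq:localenergy} over $[s,t]$ gives $\cA_R(t)\le Cm(t)^2$. By \eqref{eq:F}, letting $R\to\infty$ yields $\|\D u(t)\|_2\le Cm(t)$ in this case too. This proves the first two claims. For the last one, integrate \eqref{eq:localenergy} over an arbitrary interval $[s,t]$, let $R\to\infty$, and then let $s\to-\infty$.
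\end{proof}

\subsection{The dichotomy}
For a solution with $u_t\in L^2$ define
\[
X=|Pu_t|^2,\qquad Y=\|u_t\|_2^2-X .
\]

\begin{lemma}\label{lem:XY}
Let $u$ solve \eqref{eq:flow} on a time interval, with $u_t\in C^0_tH^2\cap C^1_tL^2$ and $\delta(t):=\|u(t)\|_{C^3}\le\delta_1$. If $\delta_1$ is small, then
\begin{equation}\label{eq:XY}
X'\ge2\mu X-C\delta(X+Y),\qquad Y'\le C\delta(X+Y).
\end{equation}
If $X<Y$ at some time, then $X<Y$ at all earlier times.
\end{lemma}

\begin{proof}
The function $v=u_t$ solves $v_t=\cL v+\mathcal Rv$, where $\mathcal Rv=e_2*\D^2v+e_1*\D v+e_0v$ and $\|e_k\|_{C^k}\le C\delta$. Integration by parts gives $|P\mathcal Rv|\le C\delta\|v\|_2$, which proves the first inequality. For $v_+=v-Pv\cdot\phi$ we have
\[
\tfrac12Y'\le-Q(v_+)+C\delta\|v\|_{H^1}^2,\qquad \|v\|_{H^1}^2\le C\big(Q(v_+)+X+Y\big).
\]
Since $Q(v_+)\ge0$, the second inequality follows. If $2C\delta_1\le\mu$, then \eqref{eq:XY} gives $(X-Y)'\ge2C\delta(X-Y)$. So the condition $X\ge Y$ is preserved forward in time.
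\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $u$ emanate from $\Si$, with $\|u(t)\|_{C^3}\le\delta_1$ for $t\le0$.
\begin{enumerate}
\item If $X\ge Y$ for all $t\le0$, then $X$ is nondecreasing, $u$ satisfies \eqref{eq:fast}, and the flow is fast.
\item Otherwise the flow has all the properties in Theorem \ref{thm:dichotomy}(2), and $\cA^*(u(t))<0$ for all very negative $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:decay}, $u_t$ and all its derivatives are $O(r^{-n})$. So Lemma \ref{lem:XY} applies, with $\delta\le Cm$. Local estimates for the linear equation of $u_t$ give
\begin{equation}\label{eq:sup}
\|u_t(t)\|_\infty\le C\sup_{[t-1,t]}\|u_t\|_2 .
\end{equation}

(1) Here $X'\ge(2\mu-C\delta)X\ge\mu X$. Thus $\|u_t\|_2\le Ce^{\mu t/2}$, and $m\le Ce^{\mu t/2}$ by \eqref{eq:sup}. Now $\delta$ is integrable, so the same inequality gives $X\le Ce^{2\mu t}$ and $\|u(t)\|_\infty\le Ce^{\mu t}$. Repeating the comparison in Lemma \ref{lem:decay} with $\Xi_2$ in place of $m(t)\Xi_1$, we get $|u|\le C\Xi_2$ on the ends. Since $|x|-|y|$ is bounded there, \eqref{eq:interior} with $\varrho=c$ gives \eqref{eq:fast}. Hence $u(\cdot,T+\cdot)\to0$ in $\mathcal X$ as $T\to-\infty$. For very negative $T$ it therefore equals some $u^{\bfa}$.

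(2) For all very negative $t$ we have $X<Y$. So $m>0$, the quantity $\cD'=\int\omega u_t^2$ is positive and comparable to $Y$, and $Y'\le CmY$. Since $m$ is nondecreasing, $Y(s)\ge cY(t)$ for $t-1/m(t)\le s\le t$. Integrating over this interval gives
\begin{equation}\label{eq:key}
0<\cD'\le Cm\,\cD .
\end{equation}
By Lemma \ref{lem:mass} and \eqref{eq:concave}, $\cD\le-\cA^*(u)+C\cD'$. As $m\to0$, we conclude that for very negative $t$
\[
0<\cD(t)\le-2\cA^*(u(t)).
\]
On the other hand, $Q\ge0$ on $\ker P$. So \eqref{eq:taylor} and Lemma \ref{lem:mass} give
\[
\cA^*(u)\ge\cA(u-Pu\cdot\phi)\ge-Cm^3 .
\]
Hence $\cD\le Cm^3$. Then $\cD'\le Cm^4$ by \eqref{eq:key}, and $\|u_t\|_\infty\le Cm^2$ by \eqref{eq:sup}. Thus $m$ is locally Lipschitz with $m'\le Cm^2$, which proves the first part of \eqref{eq:slow}.

Choose $t_j\to-\infty$ and $x_j\in\Si_*$ with $|u(x_j,t_j)|=m(t_j)=:m_j$. The bounds on $\D u$ and $u_t$ give $|u|\ge m_j/2$ on $B_c(x_j)\times[t_j-c/m_j,t_j]$. So $\int_{-\infty}^{t_j}\int_{\Si_*}|u|\ge c'>0$ for every $j$, and the integral diverges. Finally $\cL u=u_t-E(u)=O(m^2)$. By Lemmas \ref{lem:decay} and \ref{lem:mass}, a subsequence of $u(t_j)/\|u(t_j)\|_\infty$ converges to a nonzero $J\in\cK$. It changes sign because $\int J\phi_1=0$.
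\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By Lemma \ref{lem:decay}, Proposition \ref{prop:dichotomy} applies to every emanating flow after a time translation. It also applies to $u^{\bfa}$ itself if $\e$ is small. Since $u^{\bfa}$ decays exponentially, it falls under case (1). This gives \eqref{eq:fast} and shows that the two alternatives exclude each other. Finite total curvature and finite mass drop were proved above.
\end{proof}

\begin{proof}[Proof of the first two assertions of Theorem \ref{thm:classification}]
A slow flow provides functions $u(t)\in\cB$ that tend to $0$ in $C^1$ and have $\cA^*(u(t))<0$. This is impossible if $\Si$ is minimax. The second assertion is Proposition \ref{prop:nondeg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
By \cite{Na,Mo}, the Costa--Hoffman--Meeks surface has index $2g+3$, and its bounded Jacobi fields form a space of dimension $4$. The translations and the rotation about the vertical axis span this space, so the surface is nondegenerate.

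The catenoid is nondegenerate by Lemma \ref{lem:catenoid}, and it has index one (classical for $n=2$; see \cite{TZ} for $n\ge3$). Let $a\ne0$ and $s\le0$, and put $a(s)=Pu^a(s)$. The translate $u^a(\cdot,s+\cdot)$ lies in $\mathcal U$, so it equals $u^{a(s)}$ whenever $|a(s)|<\e$. If $a(s)=0$, then $u^a$ vanishes up to time $s$, and so identically by the maximum principle. Thus $a(s)$ never vanishes. It is continuous and tends to $0$ as $s\to-\infty$. So each sign of $a$ gives exactly one flow up to time translation, and these two flows are different.
\end{proof}

\section{Existence of slow ancient solutions}\label{sec:slow}

\subsection{A shooting argument}
We use the standard theory of \eqref{eq:E} on a manifold of bounded geometry. An initial value in $H^\infty$ with small $C^6$ norm has a unique solution with values in $H^\infty$, which depends continuously on it. As long as $\|u\|_{C^3}\le\delta_1$, the solution can be continued and $\|u\|_{C^4}\le C$. For such solutions we write $\cD=-\cA(u)$, so that again $\cD'=\int\omega u_t^2$.

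\begin{proposition}\label{prop:shoot}
Let $\theta\in(0,\frac12)$, and let $g_j\in H^\infty$ satisfy
\[
\cA^*(g_j)<0,\qquad \|g_j\|_{C^6}+\|g_j\|_\cE+\|\D^2g_j\|_2\to0 .
\]
Suppose there are $\delta,\rho,C>0$ such that, for large $j$ and $|b|\le\rho$, the solution with initial value $g_j+b\cdot\phi$ satisfies
\begin{equation}\label{eq:loj}
|\cA(u)|^{1-\theta}\le C\|\cN(u)\|_2
\end{equation}
as long as $\|u\|_{C^3}\le\delta$. Then a slow flow emanates from $\Si$, with $\|u(t)\|_\infty\le C|t|^{-\theta/(1-2\theta)}$.
\end{proposition}

\begin{proof}
We choose $\delta$, then $\rho$, then a level $\cD_0<\mu\rho^2/8$ sufficiently small, and take $j$ large. In particular, the initial values have $C^6$ norm less than $\delta/2$. Each solution has $\cD\ge-\cA^*(g_j)>0$. While $\|u\|_{C^3}\le\delta$, \eqref{eq:loj} gives $\cD'\ge c\,\cD^{1-\theta}\|u_t\|_2$, and hence
\begin{equation}\label{eq:length}
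\cD'\ge c\,\cD^{2-2\theta},\qquad \|u(t)-u(0)\|_2\le C\cD(t)^\theta .
\end{equation}
Interpolating with the $C^4$ bound, we see that $\|u\|_{C^3}<\delta$ persists as long as $\cD\le\cD_0$. So there is a first time $T(b)\in[0,\infty)$ with $\cD\ge\cD_0$. It is continuous in $b$ because $\cD'>0$.

If $|b|=\rho$, the uniform concavity of $b\mapsto\cA(g_j+b\cdot\phi)$ gives $T(b)=0$ and $b\cdot P\cN(u(0))<0$. By Brouwer's theorem, the map $b\mapsto P\cN(u(T(b)))$ has a zero $b_j$. Let $u_j$ be the corresponding solution, and let $T_j=T(b_j)$.

At time $T_j$ we have $P(\omega\,\partial_tu_j)=0$, and therefore
\begin{equation}\label{eq:terminal}
X\le C\delta^2(X+Y).
\end{equation}
Since $X+Y>0$, Lemma \ref{lem:XY} gives $X<Y$ on $[0,T_j]$. If a subsequence of $b_j$ tends to $b$, then $\partial_tu_j(0)$ tends in $L^2$ to $-\sum\lambda_ib_i\phi_i+O(|b|^2)$. So $X(0)<Y(0)$ forces $\mu|b|\le C|b|^2$, that is, $b=0$. Hence $u_j(0)\to0$ uniformly, $\cD(0)\to0$ and $Y(0)\to0$. In particular $\cD(T_j)=\cD_0$. As $\cD'\le CY$ and $Y'\le CY$ on $[0,T_j]$, it follows that $T_j\to\infty$.

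A subsequence of $u_j(\cdot,T_j+\cdot)$ converges locally smoothly to a solution $u$ on $\Si\times(-\infty,0]$ with $\|u\|_{C^3}\le\delta$. The first inequality in \eqref{eq:length} gives $\cD(T_j+t)\le C|t|^{-1/(1-2\theta)}$. The second one and Fatou's lemma then give $\|u(t)\|_2\le C|t|^{-\theta/(1-2\theta)}$. By local linear estimates the same bound holds in $C^1$, so $u$ emanates from $\Si$. Since $|A|^2\in L^1$, the inequality $\cD_0\le\int|A|^2u_j(T_j)^2$ passes to the limit, and $u(0)\ne0$.

Finally $P\cN(u(0))=0$, so \eqref{eq:terminal} holds for $u$ at $t=0$. In case (1) of Proposition \ref{prop:dichotomy} this would give $X(0)=0$, hence $X\equiv Y\equiv0$ and $u\equiv0$. Therefore case (2) holds.
\end{proof}

\subsection{A one-sided {\L}ojasiewicz inequality}
Let $n\ge4$ and $\frac{n-1}2<\beta<\frac n2$. Then $0<\beta<n-2$ and $C^{6,\alpha}_{-\beta}\subset\cB$. The operator $\cL:C^{6,\alpha}_{-\beta}\to C^{4,\alpha}_{-\beta-2}$ has index zero and kernel $\cK$, and its range is annihilated by $\cK$. Hence $(w,q)\mapsto(\cL w+q\cdot\zeta,\,Zw)$, $q\in\R^d$, is an isomorphism. As in Simon's Lyapunov--Schmidt reduction \cite{Si}, the analytic implicit function theorem gives analytic maps $\Psi(z)\in C^{6,\alpha}_{-\beta}$ and $q(z)\in\R^d$, vanishing at $z=0$, with
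\[
\cN(\Psi(z))=q(z)\cdot\zeta,\qquad Z\Psi(z)=z .
\]
By uniqueness, the analytic germ $f(z)=\cA(\Psi(z))$ does not depend on $\beta$. The finite dimensional {\L}ojasiewicz inequality gives $\theta\in(0,\frac14]$ with $|f|^{1-2\theta}\le C|Df|$ near $0$. We now fix $\beta=\frac n2-\theta$.

\begin{lemma}\label{lem:loj}
Let $n\ge4$. Then \eqref{eq:loj} holds for all $u\in H^\infty$ with $\cA(u)\le0$ and $\|u\|_{C^1}$ small.
\end{lemma}

\begin{proof}
Put $h=\|\cN(u)\|_2$, $z=Zu$, $f=f(z)$ and $w=u-\Psi(z)\in\ker Z$. The differential $D\cA(\Psi(z))$ vanishes on $\ker Z$, which contains the $\phi_i$. So \eqref{eq:taylor} gives
\[
\int\cN(u)\phi_i=\lambda_i\int w\phi_i+O(\|u\|_{C^1}\|w\|_\cE),
\]
and thus $|Pw|\le Ch+C\|u\|_{C^1}\|w\|_\cE$. By Taylor's formula and \eqref{eq:coercive}, $\cA(u)\ge f+c\|w\|_\cE^2-Ch^2$. Since $\cA(u)\le0$,
\[
|\cA(u)|+c\|w\|_\cE^2\le|f|+Ch^2 .
\]
If $|f|\le h^2$, we are done, because $|\cA(u)|\le1$. Otherwise $|\cA(u)|+\|w\|_\cE^2\le C|f|$.

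Let $\psi=\partial_i\Psi(z)$. Then $D^2\cA(\Psi(z))[\psi,w]=\partial_iq\cdot Zw=0$, so \eqref{eq:taylor} gives
\[
\partial_if=D\cA(u)\psi+O(|f|).
\]
Take $R=1/|f|$, which is large. Since $\psi\in C^{6,\alpha}_{-\beta}$, we have $\|\eta_R\psi\|_2\le CR^\theta$ and $\|(1-\eta_R)\psi\|_\cE\le CR^{\theta-1}$. Also $(1-\eta_R)\psi\in\ker Z$. Therefore
\[
|D\cA(u)\psi|\le h\|\eta_R\psi\|_2+C\|w\|_\cE\|(1-\eta_R)\psi\|_\cE\le Ch|f|^{-\theta}+C|f| .
\]
Hence $|f|^{1-2\theta}\le Ch|f|^{-\theta}+C|f|$. Absorbing the last term gives $|f|^{1-\theta}\le Ch$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:classification}]
Let $n\ge4$, and suppose that $\Si$ is not minimax. By Lemma \ref{lem:criterion} there are $z_j\to0$ with $f(z_j)<0$. As $P\cN(\Psi(z_j))=0$, \eqref{eq:concave} gives $\cA^*(\Psi(z_j))=f(z_j)$. So $g_j=\eta_{R_j}\Psi(z_j)\in C_c^\infty$ has $\cA^*(g_j)<0$ for large $R_j$, and $g_j\to0$ in $C^{6,\alpha}_{-\beta}$. By Lemma \ref{lem:loj}, Proposition \ref{prop:shoot} applies.
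\end{proof}

\subsection{Jacobi fields with a cubic term}
The next criterion works in all dimensions and gives the exact rate.

\begin{proposition}\label{prop:cubic}
Let $n\ge2$, and suppose that some $J\in\cK\cap L^2$ has $\cT(J)<0$. Then a slow flow with $\|u(t)\|_\infty\le C/|t|$ emanates from $\Si$.
\end{proposition}

\begin{proof}
Normalize $\|J\|_2=1$. By elliptic regularity $J\in H^\infty$. We apply Proposition \ref{prop:shoot} with $\theta=\frac13$ to the functions $sJ$, $s\downarrow0$. We have $\cA(sJ)=s^3\cT(J)+O(s^4)$ and $P\cN(sJ)=O(s^2)$. So \eqref{eq:concave} gives
\[
-\cA(sJ+b\cdot\phi)\ge c(s^3+|b|^2)\ge c_0(s+|b|)^3 ,
\]
and in particular $\cA^*(sJ)<0$. It remains to prove \eqref{eq:loj}.

Let $u$ be the solution starting from $sJ+b\cdot\phi$, on a time interval where $\|u\|_{C^3}\le\delta$. Put $h=\|\cN(u)\|_2$ and
\[
\ell(t)=s+|b|+\int_0^t\|u_t\|_2\ \ge\ \sup_{[0,t]}\|u\|_2 .
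\]
Linear parabolic estimates give $\|u\|_{C^1}\le C\ell$; for $t\le1$ we use the initial value, and for $t\ge1$ the interior estimate from $L^2$. Since $\cA(u)\le0$, \eqref{eq:F} gives $\|u\|_\cE\le C\ell$. Again by \eqref{eq:F},
\[
3\cA(u)-\int\cN(u)u=\tfrac12Q(u)+O(\ell^4).
\]
Moreover $Q(u)\ge-C|Pu|^2$, and $|Pu|\le C(h+\ell^2)$ by \eqref{eq:taylor}. Hence
\begin{equation}\label{eq:levine}
3\cD\le\ell h+Ch^2+C\ell^4 .
\end{equation}

We claim that $\cD>\Phi(\ell):=c_0\ell^3\exp(-\ell^{1/4})$. This holds at $t=0$. Up to a first time of equality we have $\Phi(\ell)\le\cD\le C\delta^2$, so $\ell$ stays small. At that time,
\[
h\ge(1-C\ell^{1/2})\,3\cD/\ell .
\]
This is clear if $h\ge\ell^{3/2}$, and follows from \eqref{eq:levine} otherwise. In particular $\ell'>0$, and
\[
\cD'\ge(1-C\ell)\,h\,\ell'>\big(1-\tfrac1{12}\ell^{1/4}\big)\frac{3\cD}{\ell}\,\ell'=\frac d{dt}\Phi(\ell).
\]
This is impossible at a first time of equality, so the claim holds. Thus $\ell\le C\cD^{1/3}$. Since $\cD$ is small, \eqref{eq:levine} now gives $\cD^{2/3}\le Ch$.
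\end{proof}

\section{Minimal hypersurfaces with slow ancient flows}\label{sec:example}

Let $n\ge3$ and $\gamma=\frac{n-2}2$. We join five horizontal sheets by ten catenoidal necks, arranged so that Proposition \ref{prop:cubic} applies.

\subsection{A degenerate configuration}
Each neck $i$ has a position $p_i\in\R^n$ and a level $l(i)\in\{1,2,3,4\}$. The four levels contain $1$, $6$, $2$ and $1$ necks. Level $l$ has a weight $\kappa_l>0$. We fix $\kappa_2=1$ and write $\kappa=(\kappa_1,\kappa_3,\kappa_4)$. Summing over ordered pairs, define
\[
W(\kappa,p)=\sum_{l(j)=l(i)+1}\frac{\kappa_{l(i)}\kappa_{l(j)}}{|p_i-p_j|^{n-2}}-\sum_{l(j)=l(i),\ j\ne i}\frac{\kappa_{l(i)}^2}{|p_i-p_j|^{n-2}} .
\]
An element of $O(n)$ that preserves each level of a configuration $p^0$ is called a symmetry of $p^0$. After relabelling, it acts linearly on configurations and fixes $p^0$. Derivatives of $W$ are taken in $p$.

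\begin{lemma}\label{lem:config}
There are $\kappa^0$, $p^0$, a finite group $\Gamma$ of symmetries of $p^0$, and a symmetry $\mathsf R$ of order three, with the following properties.
\begin{enumerate}
\item Necks of equal or adjacent levels have distinct positions.
\item The space of $\Gamma$-invariant displacements of $p^0$ is $\cV_0\oplus\cV_1$, where $\dim\cV_0=2$, $\mathsf R=1$ on $\cV_0$, and $1+\mathsf R+\mathsf R^2=0$ on $\cV_1$.
\item The map $\kappa\mapsto\big(DW|_{\cV_0},\det D^2W|_{\cV_1}\big)(\kappa,p^0)$ has a nondegenerate zero at $\kappa^0$.
\item At $(\kappa^0,p^0)$, the kernel of $D^2W|_{\cV_1}$ is spanned by a vector $\xi$ with $D^3W(\xi,\xi,\xi)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put the necks of levels $1$ and $4$ at the origin and those of level $3$ at $\pm\sqrt\tau\,e_n$. Put those of level $2$ on three lines through the origin, at distance $e^{\rho_j}$ in both directions on the $j$-th line. For $\{j,k,l\}=\{1,2,3\}$, let $\vartheta_l$ be the angle between the lines $j$ and $k$.

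If $n\ge4$, the lines are the first three coordinate axes. The group $\Gamma$ is generated by the coordinate reflections and $y_2\leftrightarrow y_3$, and $\mathsf R$ permutes $y_1,y_2,y_3$ cyclically.

If $n=3$, the lines lie in $\{y_3=0\}$, the first is the $y_1$-axis, and $\vartheta_l=\frac\pi3+\sigma_l$ with $\sum\sigma_l=0$. The group $\Gamma$ is generated by the coordinate reflections, and $\mathsf R$ is the rotation by $2\pi/3$ about $e_3$.

The configuration $p^0$ has $\rho=\sigma=0$, and $\tau$ will be chosen large. The nearby $\Gamma$-invariant configurations are those with $\rho_2=\rho_3$ and $\sigma_2=\sigma_3$. Let $\cV_0$ be spanned by the dilations of levels $2$ and $3$. Let $\cV_1$ consist of the directions in which $\tau$ is fixed and $\rho$ (and $\sigma$, if $n=3$) is a multiple of $(2,-1,-1)$. Then (1) and (2) hold. By $\mathsf R$-invariance, $DW$ vanishes on $\cV_1$, and $D^2W$ has no mixed terms between $\cV_0$ and $\cV_1$. So (3) and (4) may be checked in the coordinates $(\rho,\sigma,\tau)$.

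Counting pairs gives $\frac18W=W_0+\sum_j\Upsilon(\rho_j)+\mathsf c\,\tau^{-\gamma}$, where
\begin{gather*}
W_0=-\frac12\sum_{l=1}^3e^{-\gamma(\rho_j+\rho_k)}\sum_\pm\big(2\cosh(\rho_j-\rho_k)\pm2\cos\vartheta_l\big)^{-\gamma},\\
\Upsilon(s)=\mathsf a\,e^{-2\gamma s}+\mathsf b\,(e^{2s}+\tau)^{-\gamma},\\
\mathsf a=\tfrac14(\kappa_1-4^{-\gamma}),\qquad \mathsf b=\tfrac12\kappa_3,\qquad \mathsf c=\tfrac14\kappa_3(\kappa_4-4^{-\gamma}\kappa_3).
\end{gather*}
The map $\kappa\mapsto(\mathsf a,\mathsf b,\mathsf c)$ is a local diffeomorphism. Define $\Omega_0$ by $\partial W_0/\partial\rho_j=2\gamma\Omega_0$ at $p^0$.

For $n\ge4$ we have $\Omega_0=2^{-\gamma}$, and the quadratic part of $W_0$ on $\cV_1$ is $\Lambda|\rho|^2$ with $\Lambda=2^{-\gamma-1}\gamma(3-\gamma)$. For $n=3$ we have $\Omega_0=\frac12(1+3^{-1/2})\in(0.78,0.79)$, and the quadratic part is
\[
\frac{11+\sqrt3}{16}|\rho|^2+\frac{3\sqrt3-1}{24}\inn\rho\sigma-\frac{21+5/\sqrt3}{48}|\sigma|^2 .
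\]
Maximizing over $\sigma$ leaves $\Lambda|\rho|^2$ with $0.79<\Lambda<0.82$. In both cases the determinant on $\cV_1$ is a nonzero constant times $\Upsilon''(0)+2\Lambda$.

Put $\mathsf B=\mathsf b(1+\tau)^{-\gamma-1}$. Then
\[
\Upsilon'(0)=-2\gamma(\mathsf a+\mathsf B),\qquad \Upsilon''(0)+2\gamma\Upsilon'(0)=-4\gamma(\gamma+1)\frac{\tau}{1+\tau}\mathsf B .
\]
So the three equations in (3) form a nonsingular linear system for $(\mathsf a,\mathsf b,\mathsf c)$. Its solution is
\[
\mathsf B=(1+\tau^{-1})\Omega_1,\qquad \mathsf a=\Omega_0-\mathsf B,\qquad \mathsf c=-3\tau^{\gamma+1}\mathsf B,\qquad\text{where }\ \Omega_1=\frac{\Lambda+2\gamma^2\Omega_0}{2\gamma(\gamma+1)} .
\]
We have $\Omega_1=\frac34\Omega_0$ for $n\ge4$, and $0<\Omega_1<0.81$ for $n=3$. As $\tau\to\infty$, it follows that
\[
\kappa_1\to4(\Omega_0-\Omega_1)+4^{-\gamma}>0,\qquad \kappa_3\to\infty,\qquad \kappa_4=4^{-\gamma}\kappa_3-6\Big(\frac\tau{1+\tau}\Big)^{\gamma+1}\to\infty .
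\]
So the weights are positive for large $\tau$, which proves (3).

The kernel is spanned by a vector $\xi$ with $\rho$-component $(2,-1,-1)$, and $\xi$ does not depend on $\tau$. The third derivative of $W/8$ along $\xi$ is $6\Upsilon'''(0)$ plus a number independent of $\tau$. For the above solution,
\[
\Upsilon'''(0)=\mathrm{const}+\frac{8\gamma(\gamma+1)(\gamma+2)\,\Omega_1}{1+\tau}.
\]
Hence the third derivative vanishes for at most one $\tau$. We avoid this value and choose the sign of $\xi$ to obtain (4).
\end{proof}

\subsection{Gluing}
Let $\varpi=(\kappa,p)$ range over a small neighborhood of $(\kappa^0,p^0)$, and let $\e>0$ be small. For a neck $i$ of level $l$, let $\mathcal C_i$ be the catenoid with vertical axis through $p_i/\e$ whose two halves are the graphs of $h_{l-1}+V_i$ and $h_l-V_i$, where
\[
V_i(y)=\kappa_l\,d_i^{2-n}+O(d_i^{4-3n}),\qquad d_i=|y-p_i/\e| .
\]
Here $h_0=0$. The gap $h_l-h_{l-1}$ and the waist radius $a_i$ are fixed positive multiples of $\kappa_l^{1/(n-1)}$. In particular, the heights $h_k$ do not depend on $p$.

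For $0\le k\le4$, the $k$-th sheet is the graph of
\[
U_k=h_k+\sum_{l(i)=k+1}V_i-\sum_{l(i)=k}V_i .
\]
Near each neck $i$ of the sheet, we cut off the other terms $V_j$ radially in $\{2a_i\le d_i\le3a_i\}$. The sheets then fit together to a connected embedded hypersurface $S$ that contains $\mathcal C_i\cap\{d_i\le2a_i\}$. Let $\chi_i\ge0$ be a fixed nonzero function of $d_i/a_i$ supported in this piece. Let $N$ be a vector field along $S$ with $\inn N\nu=1$, which interpolates radially between $\nu$ for $d_i\le2a_i$ and a vertical field for $d_i\ge3a_i$.

In this subsection, $r$ on a sheet means $\min d_i$ over the necks of that sheet. We use the corresponding weighted spaces with $\beta=n-\frac94$, so that $\frac n2-1<\beta<n-2$.

To compare different $\varpi$, choose diffeomorphisms $\Phi_{k,\varpi}$ of $\R^n$ that are smooth in $\varpi$, equal the identity outside a compact set, and equal $y\mapsto p_i+(a_i/a_i^0)(y-p_i^0)$ near the necks $p_i^0$ of sheet $k$. We identify the hypersurfaces $S$ by $y\mapsto\e^{-1}\Phi_{k,\varpi}(\e y)$ on the sheets, and by the matching similarities on the necks. After this pullback, the $\varpi$-derivatives of $y-p_i/\e$ are $O(d_i)$ in scale-invariant norms. So differentiation in $\varpi$ does not worsen the bounds on $V_i$, or on the quantities built from them below.

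The mean curvature $H_S$ is $O(\e^{n-2})$ on the cutoff annuli. Elsewhere each $V_i$ solves the minimal surface equation, whose nonlinearity has the form $O(|DU|^2)D^2U$. Each neck other than the nearest one contributes $O(\min(\e,r^{-1})^{n-1})$ to $|DU_k|+r|D^2U_k|$. So there $H_S=O(\e^{n-1}r^{1-2n})$, with the corresponding derivative bounds. Thus
\begin{equation}\label{eq:error}
\|\partial_\varpi^jH_S\|_{C^{2,\alpha}_{-\beta-2}}\le C_j\e^{n-2}\qquad(j\ge0).
\end{equation}
A superscript $h$ will denote the component in $\R^n\times\{0\}$.

\begin{lemma}\label{lem:glue}
For small $\e$ there are unique small $w\in C^{4,\alpha}_{-\beta}(S)$ and $b=(b_i)\in(\R^n)^{10}$ such that $\Si_{\e,\varpi}=\{x+wN:x\in S\}$ satisfies
\begin{equation}\label{eq:glue}
\hat H=\sum_i\chi_i\inn{b_i}{\nu^h},\qquad \int_S\chi_iw\,\nu^h=0\quad\text{for all }i .
\end{equation}
They are smooth in $\varpi$, and $\|\partial_\varpi^j(w,b)\|\le C_j\e^{n-2}$ for all $j\ge0$.
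\end{lemma}

\begin{proof}
We claim that the index zero operator
\begin{equation}\label{eq:linop}
(w,b)\mapsto\Big(\cL_Sw+\sum_i\chi_i\inn{b_i}{\nu^h},\ \Big(\int_S\chi_iw\,\nu^h\Big)_i\Big),
\end{equation}
with values in $C^{2,\alpha}_{-\beta-2}\times(\R^n)^{10}$, has an inverse bounded independently of $\e$ and $\varpi$.

On a sheet we have $|DU_k|+r|D^2U_k|\le Cr^{1-n}$. So for $\beta'\in\{\beta,\beta/2\}$ and a fixed large $R$, the sum $\sum d_i^{-\beta'}$ over its necks satisfies $\cL_S\sum d_i^{-\beta'}\le-cr^{-\beta'-2}$ where $r\ge R$. Compare $w$ with a multiple of the first barrier plus an arbitrarily small multiple of the second. With the Schauder estimates this gives
\[
\|w\|_{C^{4,\alpha}_{-\beta}}\le C\|\cL_Sw\|_{C^{2,\alpha}_{-\beta-2}}+C\sup_{r\le R}|w| .
\]
Suppose the claim fails along a sequence $\e\to0$. Normalizing and passing to a limit around a suitable neck, we obtain $(w,b)\ne0$ on a catenoid with
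\[
\cL w+\chi\inn b{\nu^h}=0,\qquad w=O(r^{-\beta}),\qquad \int\chi w\,\nu^h=0 .
\]
Testing against the Jacobi field $\inn b{\nu^h}=O(r^{1-n})$ gives $b=0$. By Lemma \ref{lem:catenoid}, $w$ comes from a horizontal translation, and so $w=0$. This contradiction proves the claim.

Regard \eqref{eq:glue} as an equation in $(\varpi,w,b)$. By scaling, on a fixed ball it is given by a smooth map whose derivatives of each order are bounded independently of $\e$. At $(w,b)=0$ it satisfies \eqref{eq:error}. Up to sign, its linearization there differs from \eqref{eq:linop} by the term $w\inn N{\D H_S}$, of operator norm $O(\e^{n-2})$. The implicit function theorem gives the solution, and differentiating the equation in $\varpi$ gives the bounds.
\end{proof}

The hypersurface $\Si_{\e,\varpi}$ is complete, connected and embedded, with five ends at the heights $h_k$. It has finite total curvature because $|\hat A|\le Cr^{-\beta-2}$. Define the force on neck $i$ by
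\[
f_i=\int\hat H\,\hat\nu^h ,
\]
integrated over the part of $\Si_{\e,\varpi}$ above $\operatorname{supp}\chi_i$. By \eqref{eq:glue}, $f_i$ is obtained from $b_i$ by a matrix close to the positive definite matrix $\int\chi_i\,\nu^h\otimes\nu^h$. So $|b|\le C|f|$.

\begin{lemma}\label{lem:force}
As $\e\to0$, the map $G_\e=\big((n-2)|S^{n-1}|\,\e^{n-1}\big)^{-1}(f_i)_i$ converges to $DW$, together with all its $\varpi$-derivatives.
\end{lemma}

\begin{proof}
Fix a small $\varrho>0$, and consider the part of the two sheets of neck $i$ over $\{d_i\le\varrho/\e\}$. By the first variation formula, $-f_i$ is the integral of the horizontal part of its outer conormal. A sheet with height function $U$ contributes
\[
\int_{d_i=\varrho/\e}\sqrt{1+|DU|^2}\;\mathbf n-\frac{\partial_{\mathbf n}U\,DU}{\sqrt{1+|DU|^2}},
\]
where $\mathbf n$ is the outer normal of the sphere. On this sphere $Dw=O(\e^{n-1+\beta})$. So
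\[
DU(y)=\e^{n-1}\big(D\bar U(\e y)+o(1)\big),\qquad \bar U=\sum_jq_j|\cdot-p_j|^{2-n},
\]
with all $\varpi$-derivatives. On sheet $k$, $q_j=\kappa_{k+1}$ for the necks of level $k+1$, and $q_j=-\kappa_k$ for those of level $k$. The contribution is therefore $\e^{n-1}$ times
\[
\int_{\partial B_\varrho(p_i)}\tfrac12|D\bar U|^2\mathbf n-\partial_{\mathbf n}\bar U\,D\bar U+o(1).
\]
The integral does not depend on $\varrho$, as $\bar U$ is harmonic. Letting $\varrho\to0$ shows that it equals
\[
(n-2)|S^{n-1}|\,q_i\sum_{j\ne i}q_j\,D_{p_i}|p_i-p_j|^{2-n}.
\]
The two sheets together give $-(n-2)|S^{n-1}|\,D_{p_i}W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By uniqueness in Lemma \ref{lem:glue}, both $\Si_{\e,\varpi}$ and $G_\e$ are equivariant under $\Gamma$ and $\mathsf R$. Hence $G_\e(\kappa,p^0)\in\cV_0$, and $D_pG_\e(\kappa,p^0)$ maps $\cV_1$ to itself. By Lemmas \ref{lem:config} and \ref{lem:force}, there are $\kappa_\e\to\kappa^0$ and $\xi_\e\in\cV_1$ with $\xi_\e\to\xi$ such that
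\[
G_\e(\kappa_\e,p^0)=0,\qquad D_pG_\e(\kappa_\e,p^0)\,\xi_\e=0 .
\]
Let $\Si_s$ be the hypersurface with parameters $(\kappa_\e,p^0+s\xi_\e)$, and put $\Si=\Si_0$. All forces on $\Si$ vanish, so $\Si$ is minimal. It is unstable for small $\e$, because near a neck it converges to a catenoid.

Along $\Si_s$ we have $|G_\e|\le Cs^2$. By Lemma \ref{lem:config}(4) and Lemma \ref{lem:force}, we also have $\inn{G_\e}{\xi_\e}\le-cs^2$ for small $s$ and $\e$. The constants $C,c>0$ do not depend on $\e$.

The heights $h_k$ do not depend on $s$. So, for fixed $\e$, the parametrizations of $\Si_s$ and $\Si$ differ by a smooth curve in $C^{4,\alpha}_{-\beta}$. Thus $\Si_s$ is the normal graph over $\Si$ of a function $u_s$, and $s\mapsto u_s$ is $C^2$ with values in $C^1_{-\beta}\subset\cB$. The mean curvature of $\Si_s$ is supported on the necks, and neck $i$ moves with velocity $\e^{-1}(\xi_\e)_i+O(\e^{n-2})$. Therefore, for a fixed small $\e$,
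\begin{equation}\label{eq:drop}
\frac d{ds}\cA(u_s)=\e^{-1}\inn f{\xi_\e}+O(\e^{n-2}|f|)\le-c\,\e^{n-2}s^2 .
\end{equation}
Write $u_s=sJ+O(s^2)$ in $\cB$. Since $\hat H=O(s^2)$, we have $J\in\cK$. Then $Q(u_s)=O(s^4)$, and \eqref{eq:F} gives $\cA(u_s)=s^3\cT(J)+O(s^4)$. By \eqref{eq:drop}, $\cT(J)<0$.

It remains to check that $J\in L^2$. On the $k$-th end we have $J=O(|y|^{2-n})$, and so $\Delta_yJ=O(|y|^{2-3n})$. Hence
\[
J=c_k|y|^{2-n}+O(|y|^{1-n}).
\]
The normal velocity $J$ depends linearly and equivariantly on the displacement $\xi_\e\in\cV_1$. So $J+J\circ\mathsf R+J\circ\mathsf R^2=0$. Since $\mathsf R$ preserves each end, every $c_k$ vanishes. Thus $J=O(r^{1-n})$, which is square integrable for $n\ge3$. Proposition \ref{prop:cubic} completes the proof.
\end{proof}

\end{document}
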